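\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\bf The Heterotic Landscape, Parafermions and a Uniform Weak Gravity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a form of the weak gravity conjecture that is independent of the level of the worldsheet current algebra. Existing general arguments give superextremal string states on a sublattice whose index is set by the level, and no general bound on the level is known. We show that in every perturbative heterotic vacuum, and for every charge $Q$ with $Q_L^2-Q_R^2$ sufficiently large, one of $Q,2Q,\dots,n_*Q$ is carried by a strictly superextremal particle. The number $n_*$ is enormous, but it is explicit and the same for all vacua. Superextremal particles occupy at least a universal fraction of these sites, and their charges generate a sublattice of universally bounded index. Neither spacetime supersymmetry nor rationality is assumed. In tachyon-free vacua we also bound the mass of the lightest superextremal particle in terms of the string scale and the number of light charged spin-two particles alone.
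\end{abstract}

\tableofcontents

\section{Introduction}

One of the best tested boundaries between the landscape and the swampland is the weak gravity conjecture of Arkani-Hamed, Motl, Nicolis and Vafa \cite{amnv}. It asks for a particle with a smaller mass/charge ratio than a large extremal black hole. The most general evidence in \cite{amnv} comes from the heterotic string, where a left-moving $U(1)$ current at level $k$ always produces such a particle. Its charge is $k$ and its mass is of order $\sqrt{k/\alpha'}$. As noted there, the conjecture loses most of its force if the first superextremal particle can have an arbitrarily large charge.

This loophole has survived the later improvements of the argument. The proposal that every site of the charge lattice is superextremal \cite{hrr1} is false \cite{hrr2}. Modular invariance gives instead a superextremal sublattice \cite{hrr2,mss}, and hence a tower in the sense of \cite{ajns,hrr3}. For the bosonic string, Heidenreich and Lotito completed the proof by deriving the required black hole bound \cite{hl}. The index of the sublattice is again the level. Whether the sparseness of the superextremal charges is limited at all is raised as an open question in \cite{ehprrr,rr}, and effective field theory suggests no limit \cite{saraswat}. There are level-independent modular bounds on charged operators \cite{bdfk,dfx}, but they do not reach the extremality bound.

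In this paper we show that there is a limit. Roughly speaking, among the large charges with $Q_L^2>Q_R^2$, a fixed fraction of the sites on every ray is superextremal. The fraction does not depend on the level, the moduli or the light spectrum.

Two facts are responsible. The left-moving central charge of the internal theory is below 24, so modular invariance forces the mean left-moving weight below 1 at a fixed temperature. And once the Cartan currents are removed, a holomorphic field of weight below 1 must be a parafermion, whose weight determines its order.

The plan of the paper is the following. In section 2 we fix the setting and use two examples to see what can be hoped for. Section 3 states the results and section 4 proves them. In section 5 we obtain a related bound with a constant of ordinary size for rational vacua. Section 6 discusses what remains open.

\section{Loose expectations}

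\subsection{Spectral flow and the level}

Consider a tree-level heterotic vacuum with $D\ge4$ flat dimensions. The internal CFT has
\begin{equation}
c=26-D\le 22,\qquad \tilde c=\tfrac32(10-D)\le 9 .
\end{equation}
We make the standard assumptions, as in \cite{hrr2,hl}. The CFT is unitary, modular invariant and compact, with a unique vacuum and convergent thermal traces. Its local operators have spins $h-\tilde h\in\frac12\Z$, single-valued correlators and convergent operator products. The gauge group is compact. Until section 5, ``operator'' and ``state'' refer to the Neveu--Schwarz (NS) sector.

Choose a Cartan subalgebra of the gauge group, generated by $r\ge1$ left-moving and $\tilde r\geq0$ right-moving unit-normalized currents. Every $(1,0)$ current gives a gauge boson, so the $r$ left-moving currents form a \emph{maximal} commuting set. The charges $Q=(Q_L,Q_R)$ generate a full-rank lattice $\Lambda$, with the product
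\begin{equation}
Q\circ P=Q_L\cdot P_L-Q_R\cdot P_R .
\end{equation}
Let $\Gamma\subset\Lambda$ be generated by the NS charges. Its index is at most 2, because two Ramond operators fuse into NS operators. The reduced weights
\begin{equation}
u=h-\tfrac12Q_L^2,\qquad \tilde u=\tilde h-\tfrac12Q_R^2
\end{equation}
are non-negative by unitarity.

An operator with $h-\tilde h\ge\frac12$ can be level-matched with right-moving spacetime oscillators at level $h-\tilde h-\frac12$. The GSO condition then holds automatically, since the fermion parity of an NS state is fixed by its spin. The result is a particle with
\begin{equation}
\frac{\alpha'}{4}m^2=h-1=\frac12Q_L^2+u-1 . \label{mass}
\end{equation}
We call a particle \emph{strictly superextremal} if
\begin{equation}
\frac{\alpha'}{4}m^2<\frac12\max(Q_L^2,Q_R^2) . \label{ext}
\end{equation}
The right side is the black hole bound used in \cite{amnv,hrr2}. It was derived in \cite{sen} for toroidal heterotic vacua. For all bosonic vacua with $D\ge6$, it is shown in \cite{hl} that \eqref{ext} implies superextremality. For general heterotic vacua we take \eqref{ext} as the definition. Our theorems concern the string spectrum and do not otherwise involve black holes.

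The modular $S$ transformation with chemical potentials \cite{bdfk,hl} says that, for real $x=(x_L,x_R)$,
\begin{align}
&\sum e^{-\frac{2\pi}{t}\left[u+\frac12(Q_L-x_L)^2-\frac{c}{24}\right]}\,
e^{-\frac{2\pi}{\tilde t}\left[\tilde u+\frac12(Q_R-x_R)^2-\frac{\tilde c}{24}\right]}\nonumber\\
&\qquad\qquad=\sum e^{2\pi i\,x\circ Q}\,e^{-2\pi t(h-\frac c{24})}\,e^{-2\pi\tilde t(\tilde h-\frac{\tilde c}{24})}. \label{S}
\end{align}
Both sums run over all states. The parameters $t,\tilde t>0$ are independent, by analytic continuation in $\tau$ and $\bar\tau$.

The right side is periodic in $x$ under the dual lattice $\Gamma^*$. This gives the spectral flow theorem of \cite{hrr2,mss}: the spectrum of $(Q,u,\tilde u)$ is invariant under shifts of $Q$ by $\Gamma^*$. In particular $\Gamma^*\subset\Gamma$, and the reduced spectrum at charge $Q$ depends only on the class of $Q$ in the finite group
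\begin{equation}
A=\Gamma/\Gamma^* .
\end{equation}
The order of $A$ generalizes the level.

Call a class \emph{good} if it contains an operator with $u<1$. By CPT, $\gamma$ is good if and only if $-\gamma$ is. Pick one such operator in each good class and let $B=2+2\max\tilde u$. If $Q$ lies in a good class and $Q\circ Q\ge B$, the flowed operator has $h-\tilde h\ge1$. By \eqref{mass}, $Q$ is then carried by a strictly superextremal particle.

The known sublattice theorem amounts to the fact that the zero class is good. We want to know how many other classes are.

\subsection{Two simple checks}

We cannot expect every class to be good. In the $\Z_7$ CHL model \cite{chl}, the orbifold group rotates 18 left-moving bosons, with each primitive seventh root of unity occurring three times as an eigenvalue. States with fractional winding therefore have
\begin{equation}
u\ge\frac34\sum_{j=1}^6\frac{j(7-j)}{49}=\frac67 .
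\end{equation}
Level matching gives $u\equiv-\frac12Q\circ Q$ mod 1, which runs over all multiples of $\frac17$ as the momentum on the circle varies. For five of the seven residues, every state has $u>1$.

Nor can we ignore part of the Cartan subalgebra. In the ten-dimensional $SO(32)$ string, keep only the $U(1)$ along a primitive lattice vector $v$, so that $k=v^2$. A state is superextremal with respect to this $U(1)$ alone only if its lattice vector is within $\sqrt2$ of the line $\R v$. One period of this cylinder has length $\sqrt k$ and contains $O(\sqrt k)$ lattice points. So only $O(\sqrt k)$ of the $k$ classes qualify. This example obeys \eqref{S}, which shows that modular invariance alone cannot give a level-independent fraction.

\section{Sharpening the statement}

Set $n_*=10^{99}$. Our main results hold in every vacuum of section 2.1.

\begin{quote}
{\bf (I)} Let $Q\in\Lambda$ satisfy $Q\circ Q\ge B$. For every $N\ge n_*$, at least $N/n_*$ of the charges $Q,2Q,\dots,NQ$ are carried by strictly superextremal particles.

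{\bf (II)} The good classes cover a fraction at least $(63^{\,r+\tilde r}n_*)^{-1}$ of $\Lambda$. The charges of the strictly superextremal particles generate a sublattice of index at most $63^{\,r+\tilde r}n_*$.
\end{quote}

Since $r+\tilde r\le c+\tilde c\le31$, both bounds are universal. Only the threshold $B$ depends on the vacuum, and it does not enter (II). The tower conjecture asks for some superextremal multiple $nQ$ of each charge. The sublattice theorem supplies an $n$ that depends on the vacuum in an uncontrolled way. Statement (I) supplies one with $n\le n_*$.

If $\tilde r=0$, as in every four-dimensional vacuum with chiral fermions \cite{dkv}, then (I) covers all but finitely many charges. The proofs of (I) and (II) also apply to the closed bosonic string with $D\ge4$. There the two sides can be exchanged, so both signs of $Q\circ Q$ are covered.

The third result concerns light states. Let $n_2$ be the number of operators with $h=\tilde h<1$ and $Q_L\ne0$. Each gives a charged spin-two particle, like a Kaluza--Klein graviton, below the first excited string level $m^2=4/\alpha'$.

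\begin{quote}
{\bf (III)} In a tachyon-free heterotic vacuum, for every unit vector $\hat e\in\R^r$ there is a particle with
\begin{equation}
\frac{\alpha'}4m^2<\frac12(\hat e\cdot Q_L)^2,\qquad
m<\frac{10^{198}\,(1+n_2)^{13}}{\sqrt{\alpha'}} . \label{III}
\end{equation}
\end{quote}

Neutral Kaluza--Klein modes do not enter this bound, however many there are. When $\tilde r=0$, (III) and CPT say that the charge/mass vectors of these particles reach beyond every tangent plane of the ball of black holes. The convex hull condition \cite{cr} is thus met by particles below the mass in \eqref{III}.

\section{Proof of the claims}

\subsection{Neutral states vs.\ twisted sectors}

We first remove the currents from \eqref{S}. A \emph{current primary} is a state annihilated by the positive modes of the Cartan currents. For $\gamma\in A$ define
\begin{equation}
f_\gamma(t,\tilde t)=\sum e^{-2\pi t(u-\frac{c-r}{24})}\,e^{-2\pi\tilde t(\tilde u-\frac{\tilde c-\tilde r}{24})},
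\end{equation}
summed over the current primaries of any one charge in the class $\gamma$. The left side of \eqref{S} is
\[
\sum_{\gamma}\frac{f_\gamma(1/t,1/\tilde t)}{\eta(i/t)^{r}\,\eta(i/\tilde t)^{\tilde r}}
\sum_{Q\in\gamma}e^{-\pi(Q_L-x_L)^2/t-\pi(Q_R-x_R)^2/\tilde t}.
\]
Poisson resum over $\Gamma^*$, which has covolume $|A|^{1/2}$, and use $\eta(i/t)=\sqrt t\,\eta(it)$. Comparing Fourier coefficients in $x$ with the right side of \eqref{S}, and using $f_\gamma=f_{-\gamma}$, gives
\begin{equation}
f_\gamma(s,\tilde s)=|A|^{-1/2}\sum_{\gamma'\in A}e^{2\pi i\,\gamma\circ\gamma'}f_{\gamma'}(1/s,1/\tilde s). \label{Sf}
\end{equation}

Equations \eqref{S} and \eqref{Sf} have the common form
\begin{align}
\Phi_x(s,\tilde s)&\equiv\sum_{{\cal L}_x}e^{-2\pi s(w-a)-2\pi\tilde s(\tilde w-\tilde a)}\nonumber\\
&=C\sum_{\cal L}\chi(x)\,e^{-2\pi(w-a)/s-2\pi(\tilde w-\tilde a)/\tilde s}. \label{dual}
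\end{align}
Here $x$ lies in an abelian group $X$, and ${\cal L}_x$ and ${\cal L}$ are lists of states with weights $w,\tilde w\ge0$. Each state of ${\cal L}$ carries a unitary character $\chi$ of $X$. The constants obey $C>0$, $0\le a<1$ and $\tilde a\ge0$. Note that $\Phi_x\le\Phi_0$.

Write $Z(t,\tilde t)=\Phi_0(1/t,1/\tilde t)$. By the \emph{ensemble at} $(t,\tilde t)$ we mean the probability distribution on ${\cal L}$ proportional to $e^{-2\pi tw-2\pi\tilde t\tilde w}$. The first lemma is an elementary bound of the kind used in \cite{hsc}.

\medskip\noindent{\bf Lemma 1.} {\it In the ensemble at $(t,\tilde t)$,}
\begin{equation}
\langle w\rangle\le a\,(1+t^{-2}),\qquad \langle\tilde w\rangle\le\tilde a\,(1+\tilde t^{-2}).
\end{equation}

\noindent{\it Proof.} By the first line of \eqref{dual}, $e^{-2\pi a/t}Z$ is non-decreasing in $t$. By the second line, its logarithmic derivative is $2\pi a/t^2-2\pi(\langle w\rangle-a)$. The same holds for $\tilde t$. \hfill$\square$

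\medskip
The second lemma says that if the neutral states have appreciable probability at one temperature, then many of the sectors ${\cal L}_x$ contain a state with $w<1$.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that the states with trivial $\chi$ have probability at least $p>0$ in the ensemble at $(T,\tilde T)$. Define
\begin{equation}
K=\frac{3e^{2\pi aT}}{p},\qquad \delta=K^{-\frac1{1-a}},\qquad
H=\tilde a(1+2\tilde T^2)+\frac{\tilde T\ln K}{\pi(1-a)} .
\end{equation}
Let $G$ be the set of $x$ for which ${\cal L}_x$ contains a state with $w<1$ and $\tilde w\le H$. If $\nu$ is a probability measure on $X$ with $\int\chi\,d\nu\ge0$ for all characters $\chi$, then $\nu(G)\ge\delta$.}

\medskip\noindent{\it Proof.} Put $Z_0=Z(T,\tilde T)$ and $s=1/T+\sigma$, where $e^{2\pi\sigma(1-a)}=K$. Put $\lambda=e^{2\pi\sigma a}$, so that $\lambda K=1/\delta$. We estimate the average of $\Phi_x(s,1/\tilde T)$ in two ways.

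In the second line of \eqref{dual}, every term has a non-negative average, so we may keep only the neutral states. Since $1/s\le T$, we have $e^{-2\pi(w-a)/s}\ge e^{-2\pi aT}e^{-2\pi T(w-a)}$. Hence
\begin{equation}
\int\Phi_x(s,1/\tilde T)\,d\nu\ \ge\ p\,e^{-2\pi aT}Z_0=\frac{3Z_0}{K}. \label{lower}
\end{equation}

In the first line of \eqref{dual}, start from $\Phi_x(1/T,1/\tilde T)\le Z_0$. Changing $1/T$ to $s$ multiplies each term by $e^{-2\pi\sigma(w-a)}$. This factor is at most $\lambda$, and at most $1/K$ if $w\ge1$. So the terms with $w\ge1$ sum to at most $Z_0/K$. The terms with $\tilde w>H$ sum to at most
\[
\lambda\,e^{-\pi(H-\tilde a)/\tilde T}\,\Phi_x\!\left(\tfrac1T,\tfrac1{2\tilde T}\right)
\le\lambda\,e^{-\pi(H-\tilde a)/\tilde T}\,e^{2\pi\tilde a\tilde T}Z_0=\frac{Z_0}{K},
\]
where we used $Z(T,2\tilde T)\le e^{2\pi\tilde a\tilde T}Z_0$. The remaining terms occur only for $x\in G$, and sum to at most $\lambda Z_0$. Comparison with \eqref{lower} gives $3/K\le2/K+\lambda\,\nu(G)$. \hfill$\square$

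\subsection{Light parafermions}

To apply Lemma 2 we need to know which states dominate the ensemble. We will take $\tilde T$ large, as in the lightcone modular bootstrap \cite{clwy,bosw,pqr}, so that only states with $\tilde u=0$ matter. The next lemma identifies the light ones. It is the only step that uses the maximality of the Cartan subalgebra.

The proof runs the construction of Zamolodchikov and Fateev \cite{zf} backwards, recovering the $SU(2)$ algebra from a single field. Weights of the same form are familiar for twist fields in moonshine \cite{tuite,ppv}.

\medskip\noindent{\bf Lemma 3.} {\it Let $O$ be a current primary of charge $Q$ with $\tilde u=0$ and $u<1$. Then $d=1/(1-u)$ is an integer, and $dQ\in\Gamma^*$.}

\medskip\noindent{\it Proof.} Normalize $O$. By the Sugawara construction $O=\psi V_Q$, where $V_Q$ is the free vertex operator built from the currents, and $\psi$ commutes with the currents. Under the reduced stress tensors $\psi$ has weights $(u,0)$. Unitarity makes it primary, because $u<1$, and also gives $\bar\partial\psi=0$.

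Suppose first that $u=0$. Then $\partial\psi=0$ too. In a current primary state of any charge $P$, the expectation value of $O^\dagger(1)O(z,\bar z)$ is therefore the free field expression. Its monodromy around $z=0$ is $e^{2\pi iQ\circ P}$. Single-valuedness gives $Q\circ P\in\Z$ for all $P$, so $Q\in\Gamma^*$.

Now let $0<u<1$, and consider the holomorphic function
\begin{equation}
R(z)=(1-z)^{2u}\,\langle\psi^\dagger(\infty)\,\psi^\dagger(1)\,\psi(z)\,\psi(0)\rangle .
\end{equation}
Its expansion at $z=1$ comes from neutral bosonic current primaries with $\tilde h=0$, which have integer $h$. There is none with $h=1$, since it would be a further current commuting with the Cartan subalgebra. So $R$ is regular at $z=1$, and
\begin{equation}
R(1)=1,\qquad R'(1)=0. \label{nocurrent}
\end{equation}
The full correlator is single-valued, so the monodromy of $R$ around $z=0$ is a constant phase. At infinity, exchange of the identity gives $R\propto z^{2u}$. At the origin $R=O(z^{-2u})$, because reduced weights are non-negative. Hence
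\begin{equation}
R(z)=z^{2u}F(1/z),
\end{equation}
where $F$ is a polynomial of degree at most $4u<4$.

Exchanging the two copies of $O$ sends $z\to z/(z-1)$, and gives $|F(1-y)|=|F(y)|$ for all complex $y$. So $F(1-y)=\pm F(y)$. The minus sign would imply $R(2)=0$. This is impossible, since for real $z>1$ the correlator is a nonzero multiple of the squared norm of the nonzero state $O^\dagger(z^{-1/2})|O\rangle$. Thus $F$ is linear in $y(1-y)$, and \eqref{nocurrent} fixes it:
\begin{equation}
F(y)=1-2u\,y(1-y).
\end{equation}
The expansion coefficients of the four-point function at $z=0$ are the squared norms of the terms in $\psi\times\psi$. We have therefore found
\begin{equation}
\psi(z)\psi(0)=z^{2u-2}\big(\psi_2(0)+O(z)\big),\qquad
\psi(z)\psi^\dagger(0)=z^{-2u}\big(1+O(z^2)\big), \label{pf}
\end{equation}
with $\psi_2\ne0$.

Introduce an auxiliary chiral boson with $\phi(z)\phi(0)\sim-\ln z$. Set $\beta^2=2-2u=2/d$, and define
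\begin{equation}
E^+=\sqrt d\,\psi\,e^{i\beta\phi},\qquad E^-=(E^+)^\dagger,\qquad E^3=i\partial\phi/\beta .
\end{equation}
These fields have weight 1 and act on a space of positive norm. By \eqref{pf}, $E^+(z)E^+(0)$ has a finite nonzero limit, and
\begin{equation}
E^+(z)E^-(0)\sim\frac{d}{z^2}+\frac{2E^3}{z},\quad
E^3(z)E^\pm(0)\sim\pm\frac{E^\pm}{z},\quad
E^3(z)E^3(0)\sim\frac{d}{2z^2}.
\end{equation}
The locality of $O$ and the braiding of free vertex operators imply that the $E^\pm$ commute up to constant phases. For $E^\pm E^\pm$ the phase is 1 because of the finite nonzero limit. For $E^+E^-$ it is 1 because the two-point function is a positive multiple of $z^{-2}$ in either order.

So the fields generate the $SU(2)$ current algebra at level $d$, and
\begin{equation}
\big\|(E^+_{-1})^n|0\rangle\big\|^2=n!\;d(d-1)\cdots(d-n+1).
\end{equation}
Positivity for all $n$ makes $d$ an integer. The state with $n=d$ is nonzero and has weight $d$. Its $\phi$ momentum $d\beta$ already contributes $\frac12d^2\beta^2=d$. Removing $\phi$ and restoring the original free vertex operator, we obtain a state of charge $dQ$ with $u=\tilde u=0$. By the first part of the proof, $dQ\in\Gamma^*$. \hfill$\square$

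\medskip
The CHL twist field of section 2.2, with $u=\frac67$, is an example with $d=7$.

\subsection{Filling the lattice}

We can now prove (I) and (II). Take \eqref{dual} to be \eqref{Sf}, so that $w=u$ and $a=(c-r)/24\le\frac78$. At $T=4$ and any $\tilde T$, Lemma 1 gives
\begin{equation}
\langle1-u\rangle\ge1-\frac78\cdot\frac{17}{16}=\frac9{128}. \label{mean}
\end{equation}
By dominated convergence, the probability of $\tilde u>0$ tends to zero as $\tilde T\to\infty$. Choose $\tilde T$ so that it is below $\frac1{256}$. This choice depends on the vacuum, but the constant $\delta$ of Lemma 2 does not depend on $\tilde T$.

States with $\tilde u>0$ then contribute at most $\frac1{256}$ to the left side of \eqref{mean}. States with $u\ge\frac{63}{64}$ contribute at most $\frac1{64}$. By Lemma 3, each remaining state has $u=1-1/d$ with $1\le d\le63$. If $\pi_d$ is the total probability of those with a given $d$, then
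\begin{equation}
\sum_{d=1}^{63}\frac{\pi_d}{d}\ge\frac{13}{256}>\frac1{20}.
\end{equation}
Since $\sum_{d\le63}1/d<5$, some $d\le63$ has $\pi_d>\frac1{100}$. Fix this $d$.

The states counted by $\pi_d$ have $d\gamma'=0$ in $A$, again by Lemma 3. Their characters $e^{2\pi i\gamma\circ\gamma'}$ are therefore trivial on the subgroup $dA$. Lemma 2 applies with $X=dA$ and $p=\frac1{100}$, and
\begin{equation}
\frac1\delta\le\big(300\,e^{7\pi}\big)^8<2\times10^{96}. \label{delta}
\end{equation}
Every element of $G$ is a good class. It remains to choose $\nu$.

For (I), let $\gamma\in dA$ be the class of $2dQ$, where the factor 2 ensures that $2Q\in\Gamma$. Put $M=\lfloor N/(2d)\rfloor+1>N/126$. Give $n\gamma$ the weight $(M-|n|)/M^2$ for $|n|<M$. The average of a character is
\[
\Big|\frac1M\sum_{n=0}^{M-1}\chi(\gamma)^n\Big|^2\ge0,
\]
as required. Let $g$ be the number of $n$ with $1\le n<M$ for which $n\gamma$ is good. Each weight is at most $1/M$, so Lemma 2 gives $(1+2g)/M\ge\delta$. Hence
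\begin{equation}
g>\frac{\delta N}{252}-\frac12\ge\frac N{n_*}\qquad\text{for }N\ge n_* .
\end{equation}
The corresponding charges $2dnQ$ have $2dn\le N$ and lie above the threshold $B$. This proves (I).

For (II), take $\nu$ uniform on $dA$, so that each character averages to 0 or 1. The group $A$ is generated by $r+\tilde r$ elements, so $|dA|\ge|A|/63^{\,r+\tilde r}$. The good classes therefore cover a fraction at least $\delta/(2\cdot63^{\,r+\tilde r})$ of $\Lambda$.

Every element of $\Gamma^*$ is a difference of two elements of $\Gamma^*$ with $Q\circ Q\ge B$, and every good class contains a charge with $Q\circ Q\ge B$. So the lattice generated by the strictly superextremal charges contains all the good classes. Its index is at most the inverse of the fraction just found. This proves (II).

\subsection{Light superextremal particles}

For (III) we must keep $\tilde T$ bounded. Write $q=\hat e\cdot Q_L$, and take \eqref{dual} to be \eqref{S} with $x_L=x\hat e$ and $x_R=0$. Now $X=\R$, $\chi=e^{2\pi ixq}$, $a\le\frac{11}{12}$ and $\tilde a\le\frac38$. The weights are $(h,\tilde h)$ in ${\cal L}$, and in ${\cal L}_x$ they are
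\begin{equation}
w=\big(h-\tfrac12q^2\big)+\tfrac12(q-x)^2,\qquad\tilde w=\tilde h . \label{wx}
\end{equation}
For $t,\tilde t\ge4$, Lemma 1 and Markov's inequality give
\begin{equation}
{\rm Prob}(h<1)\ge\frac5{192},\qquad{\rm Prob}\big(\tilde h<\tfrac12\big)\ge\frac{13}{64}. \label{markov}
\end{equation}

We first show that light scalars have appreciable probability. Give each state the weight $e^{-12\pi(h+\tilde h)}$. Let $W_0$ be the total weight of the states with $h=\tilde h<1$, and $W_\pm$ that of the states with $\pm(h-\tilde h)\ge\frac12$. A state with $\tilde h<\frac12$ is counted in $W_0$ or $W_+$. A state with $h<1$ is counted in $W_0$ or $W_-$, because spin $+\frac12$ would give a tachyon in \eqref{mass}.

Moving from $(t,\tilde t)=(6,6)$ to $(8,4)$ or $(4,8)$ multiplies the weights by $e^{\mp4\pi(h-\tilde h)}$. Using the second inequality of \eqref{markov} at $(8,4)$ and the first at $(4,8)$, we find
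\begin{equation}
W_0+e^{-2\pi}W_\pm\ \ge\ \tfrac5{192}\,e^{2\pi}\,W_\mp .
\end{equation}
Adding these two inequalities gives $W_++W_-\le W_0/6$. The second inequality of \eqref{markov} at $(6,6)$ now shows that the states in $W_0$ have probability at least $\frac67\cdot\frac{13}{64}>\frac16$.

The vacuum contributes 1 to $W_0$, and the charged states contribute at most $n_2$. So Lemma 2 applies at $T=\tilde T=6$ with $p=1/(6(1+n_2))$. It gives
\begin{equation}
\frac1\delta\le\big(18(1+n_2)e^{11\pi}\big)^{12}<2\times10^{195}(1+n_2)^{12},\qquad H<900\,(1+n_2).
\end{equation}

Put $x_0=44\sqrt{1+n_2}$ and $L=3x_0/\delta$. Let $\nu$ have density $(L-|x|)/L^2$ on $[-L,L]$, whose Fourier transform is non-negative. The interval $|x|<x_0$ has measure at most $\frac23\delta$, so $G$ contains a point with $x_0\le|x|\le L$. By \eqref{wx}, there is an operator with
\begin{equation}
h-1<\tfrac12q^2,\qquad|q-x|<\sqrt2,\qquad\tilde h\le H .
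\end{equation}
It has $h\ge\frac12(x_0-\sqrt2)^2>H+1$, so \eqref{mass} applies. The resulting particle obeys $\alpha'm^2<2q^2<2(L+\sqrt2)^2$, which implies \eqref{III}.

\section{Relation to the valence formula}

The constants above are large because $a$ can be close to 1. They fall quickly as the rank grows. If $c-r\le8$, as in Calabi--Yau vacua with gauge group $E_6\times E_8$, Lemma 1 gives $\langle u\rangle\le\frac5{12}$ at $T=2$. By Lemma 3, a state with $\tilde u=0$ in a nonzero class has $u\ge\frac12$. For large $\tilde T$ we may then take $X=A$ and $p=\frac17$ in Lemma 2. At least one class in $6\times10^4$ is good.

In rational vacua, holomorphy gives a bound with a constant of ordinary size at any rank. Suppose that the NS and Ramond sectors contain finitely many left-moving characters. Suppose also that these characters, with a chemical potential, transform under a unitary representation of $SL(2,\Z)$. Consider any left-moving $U(1)$, with integer charges $\ell$ and level $k$, so that $q=\ell/\sqrt k$.

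\begin{quote}
{\bf (IV)} At least $(D-2)\sqrt k/(32\sqrt2)$ of the residues $\ell$ mod $k$ contain an operator with $h-\frac12q^2<1$.
\end{quote}

At large charge, the mean spacing in $q$ of these operators is thus below 23. The tower of \cite{amnv,hrr2} has spacing $\sqrt k$. The $SO(32)$ example of section 2.2 shows that the power of $k$ in (IV) cannot be improved for a general $U(1)$ subgroup.

The proof uses specialization to torsion points, a standard device for Jacobi forms \cite{ez,lw}. Let $i$ label the characters, and define
\begin{equation}
N_{x,y}(\tau)=\sum_i\Big|{\rm Tr}_i\;e^{2\pi iyq}\,e^{2\pi i\tau(h-xq+\frac12x^2-\frac c{24})}\Big|^2 .
\end{equation}
Because the representation is unitary, a modular transformation of $\tau$ acts on these functions only through a linear $SL(2,\Z)$ transformation of $(x,y)$. They have period $\sqrt k$ in $y$, and hence also in $x$.

Fix a positive integer $n$. Let $\Pi(\tau)$ be the product of the $N_{x,y}$ over all $x,y\in(\sqrt k/n)\Z$ modulo $\sqrt k$. It is modular invariant. Each pair $(x,y)$ in the product is equivalent to some $(0,y')$, for which the vacuum character has a nonzero leading term. So $\Pi$ is not identically zero. Each factor is the squared norm of a holomorphic vector, so $\ln\Pi$ is subharmonic. By the maximum principle, $\Pi$ cannot tend to zero as ${\rm Im}\,\tau\to\infty$.

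Let $h_{\min}(x)$ be the minimum of $h-xq+\frac12x^2$ over all states. It is continuous in $x$. At the cusp
\[
N_{x,y}=O\big(e^{-4\pi\,{\rm Im}\,\tau\,(h_{\min}(x)-c/24)}\big),
\]
so the average of $h_{\min}$ over the $n$ values of $x$ is at most $c/24$. Letting $n\to\infty$ gives
\begin{equation}
\int_0^{\sqrt k}\big(1-h_{\min}(x)\big)\,dx\ \ge\ \frac{D-2}{24}\sqrt k .
\end{equation}
Where the integrand is positive, the minimizing state has $h-\frac12q^2<1$, and the integrand is at most $1-\frac12(q-x)^2$. Each residue containing such a state therefore contributes at most
\[
\int_{-\sqrt2}^{\sqrt2}\big(1-\tfrac12\xi^2\big)\,d\xi=\frac{4\sqrt2}3 .
\]
This proves (IV).

\section{Discussion}

We have shown that a large level cannot make the superextremal charges of a heterotic vacuum arbitrarily sparse. This would be hard to guess from effective field theory. There one can Higgs several $U(1)$'s down to a single one of very high level \cite{saraswat}, and one would expect a spectrum like the $SO(32)$ example of section 2.2. By (II), for large enough level no tree-level heterotic vacuum with only that gauge field has such a spectrum at large charge.

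The results have several limits. We have bounded the index of the lattice \emph{generated} by superextremal charges. We have not found a sublattice of bounded index on which \emph{every} site is superextremal, so the question of the maximal coarseness \cite{ehprrr,rr} remains open. The threshold $B$ is not uniform, and the mass bound (III) depends on $n_2$. For the heterotic string, (I) says nothing about $Q_R^2\ge Q_L^2$, where a BPS bound can forbid strict superextremality. Magnetic charges and loop corrections are not treated.

Finally, the constants in (I)--(III) are far too large for phenomenology. Their content is that a vacuum-independent bound exists. Statement (IV) suggests that the best constants are much smaller, and it would be interesting to know whether it holds without rationality. Lemma 2 compares the partition function at only a few temperatures, so a better choice of functional is a natural place to start.

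\end{document}
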